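\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{assa}{Assumption 1}
\newtheorem*{mthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\widehat{CH}{}}
\newcommand{\DEg}{\operatorname{\widehat{deg}}}
\newcommand{\Mtrc}{\Vert\ \Vert}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\KER}{\operatorname{Ker}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\prim}{\mathrm{prim}}

\begin{document}

\title[Arithmetic standard conjectures for rescaled metrics]
{A direct proof of Takeda's theorem on arithmetic standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $H$ be an ample line bundle on a smooth projective variety of dimension
$n$. Write $A^p$ for the real vector space of codimension $p$ cycles modulo
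homological equivalence, and $L$ for multiplication by $c_1(H)$. For $2p\le n$,
Grothendieck's standard conjectures \cite{Gr} predict that
$L^{n-2p}:A^p\to A^{n-p}$ is bijective and that $(-1)^p\deg(xL^{n-2p}x)$ is
positive definite on the kernel of $L^{n+1-2p}$.

Gillet and Soul\'e \cite{GS94} carried these predictions over to an arithmetic
variety $X$, that is, a regular scheme projective and flat over $\mathbb Z$, of
relative dimension $n$. A hermitian metric $\Mtrc$ on an ample line bundle $H$,
invariant under the complex conjugation $F_\infty$, gives a class
$\ell=\hat c_1(H,\Mtrc)$ in the real arithmetic Chow ring $\CH^*(X)_\R$.

\begin{conj}\label{GS}
For a suitable metric, the following hold whenever $2p\le n+1$.

\noindent $\mathbf A_p(X,H,\Mtrc)$: multiplication by $\ell^{n+1-2p}$ is a
bijection $\CH^p(X)_\R\to\CH^{n+1-p}(X)_\R$.

\noindent $\mathbf H_p(X,H,\Mtrc)$: if $0\ne x\in\CH^p(X)_\R$ and
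$\ell^{n+2-2p}x=0$, then $(-1)^p\DEg(\ell^{n+1-2p}x^2)>0$.
\end{conj}

The Hodge index statement goes back to Faltings \cite{Fa} and Hriljac \cite{Hr}
for arithmetic surfaces, and to Moriwaki \cite{Mo} for $p=1$. K\"unnemann
\cite{Ku94,Ku95} proved Lefschetz and Hodge index theorems for $dd^c$-exact
forms, and with them reduced the conjecture to Arakelov Chow groups. Starting
from that reduction, Takeda \cite{Ta} showed that, after multiplying the metric
by a constant, the conjecture follows from conjectures on the generic fiber, on
vertical cycles and on heights. Cellular varieties are studied in \cite{KM,KT}.
Zhang \cite[Theorem 2.3.2]{Zh} obtains a theorem of the same type as Takeda's
from standard conjectures for the special fibers and a decomposition theory for
admissible cycles.

We give a direct proof of Takeda's theorem. It uses only the basic properties of
arithmetic Chow groups and classical Hodge theory, and quotes neither
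K\"unnemann's reduction nor his theorems on exact forms. For hard Lefschetz, the
operator has index zero, and its kernels for different rescalings have
orthogonal curvature forms, so that only finitely many kernels are nonzero. The
Hodge index statement comes from one identity, \eqref{key} below, which
accounts for the nonharmonic part of the curvature and for the rescaling at the
same time. One of Takeda's hypotheses turns out to be unnecessary there.

Several ingredients are borrowed. The idea of splitting off the nonharmonic part
is K\"unnemann's. The harmonic correction term, the form $D$ in \eqref{key} and
the argument for Lemma \ref{flat} are Takeda's. The filtration we use is close
to those of \cite{Ta,Zh}, and formula \eqref{green} is classical.

One point of the statement needs care. A bound on the rescaling constant that
serves all classes at once uses the finite dimensionality of a Chow group, which
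is tacit in \cite{Ta}. We make it explicit, and we show that it can be dropped
when the hard Lefschetz hypotheses are also available. See Remark 1.

\section{Statements of the main results}

Let $X$ be an arithmetic variety over the ring of integers of a number field
$K$, with $X_K$ geometrically irreducible. Let $H$ be ample, with a positive
$F_\infty$-invariant metric $\Mtrc$. All Chow groups have real coefficients, as
in \cite{GS94}. We fix $p$ with $2p\le n+1$ and put
$$m=n+1-2p.$$

Let $E^k$ be the space of real $(k,k)$-forms $\alpha$ on $X(\mathbb C)$ with
$F_\infty^*\alpha=(-1)^k\alpha$. Let $Z^k$ and $B^k$ be its subspaces of closed
and of exact forms, and $H^{k,k}=Z^k/B^k$. We use the following facts from
\cite{GS90,GS94}. The underlying cycle $\zeta$ and the curvature $\omega$ are
ring homomorphisms on $\CH^*(X)$. There are linear maps
$a:E^{k-1}\to\CH^k(X)$ which vanish on exact forms and satisfy
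$$\zeta a=0,\qquad \omega a=dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad
a(\alpha)x=a(\alpha\wedge\omega(x)).$$
In top degree, $\DEg a(\alpha)=\frac12\int_{X(\mathbb C)}\alpha$. Finally, with
$\rho$ the regulator map, the sequence
\begin{equation}\label{exact}
0\to H^{k-1,k-1}/\IIm\rho\xrightarrow{a}\CH^k(X)
\xrightarrow{(\zeta,\omega)}CH^k(X)\oplus Z^k
\xrightarrow{cl-[\ ]}H^{k,k}
\end{equation}
is exact. We set $I^k=a(H^{k-1,k-1})=\KER(\zeta,\omega)$.

Denote by $A^k$ and $CH^k(X_K)^0$ the image and the kernel of
$cl:CH^k(X_K)\to H^{k,k}$, and by $CH^k_\fin(X)$ the kernel of
$CH^k(X)\to CH^k(X_K)$. The letter $L$ stands for multiplication by $c_1(H)$ on
cycles, and by the K\"ahler form $\omega(\ell)$ on forms. Put
$A^p_\prim=A^p\cap\KER L^m$. The first hypothesis belongs to Beilinson's
conjectures.

\begin{assa}[for $k$]
$H^{k,k}=\IIm\rho\oplus A^k$.
\end{assa}

Write $x_K$ for the restriction of $\zeta(x)$ to $X_K$. Call $x$ \emph{flat} if
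$\omega(x)=0$, and \emph{vertical} if moreover $x_K=0$. Elements of $I^*$ have
product zero with flat classes. Hence
$\langle\zeta(u),\zeta(v)\rangle=\DEg(uv)$, for vertical $u$ and $v$, defines a
pairing of $CH^k_\fin(X)$ with $CH^{n+1-k}_\fin(X)$.

A \emph{good lifting} of $z\in CH^p(X_K)^0$ is a flat class $w$ with $w_K=z$
and $\DEg(\ell^mwv)=0$ for all vertical $v\in\CH^p(X)$. The height is
$\langle L^mz,z\rangle=\DEg(\ell^mw^2)$, and does not depend on the good lifting.
To get a good lifting, subtract from any flat lifting the vertical class that
represents the same linear form on $CH^p_\fin(X)$. This is the purpose of the
first nondegeneracy hypothesis in the Main Theorem. The statement
$\mathbf{HH}_p$ below presupposes that good liftings exist.

The remaining hypotheses are taken from the following list, labelled as in
\cite{Ta}. The last two are due to Beilinson \cite[\S5]{Be}.

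\begin{conj}\

\noindent $\mathbf A_p(X_K,H_K)$: $L^{n-2p}:A^p\to A^{n-p}$ is bijective, if
$2p\le n$.

\noindent $\mathbf{FA}_p$: $L^m:CH^p_\fin(X)\to CH^{n+1-p}_\fin(X)$ is
bijective.

\noindent $\mathbf{FH}_p$: $(-1)^p\langle L^mz,z\rangle>0$ for
$0\ne z\in CH^p_\fin(X)$ with $L^{m+1}z=0$.

\noindent $\mathbf{HA}_p$: $L^m:CH^p(X_K)^0\to CH^{n+1-p}(X_K)^0$ is bijective.

\noindent $\mathbf{HH}_p$: $(-1)^p\langle L^mz,z\rangle>0$ for
$0\ne z\in CH^p(X_K)^0$ with $L^{m+1}z=0$.
\end{conj}

\begin{mthm}
For $\sigma\in\R$ put $\Mtrc_\sigma=e^\sigma\Mtrc$.

\smallskip\noindent
{\rm i)} Suppose that Assumption 1 holds for $p-1$ and $n-p$, and that
$\mathbf{FA}_p$, $\mathbf{HA}_p$, $\mathbf A_p(X_K,H_K)$ and
$\mathbf A_{p-1}(X_K,H_K)$ hold. Then $\mathbf A_p(X,H,\Mtrc_\sigma)$ holds for
all $\sigma$, with at most $\dim A^p_\prim$ exceptions.

\smallskip\noindent
{\rm ii)} Suppose that Assumption 1 holds for $p-1$, that the pairings
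$\langle L^m\ ,\ \rangle$ on $CH^p_\fin(X)$ and $\langle\ ,\ \rangle$ on
$CH^{p-1}_\fin(X)\times CH^{n+2-p}_\fin(X)$ are nondegenerate, and that
$\mathbf{FH}_p$ and $\mathbf{HH}_p$ hold. Let $V\subset CH^p(X)$ be a finite
dimensional subspace. Then there is $\sigma_V$ such that, for
$\sigma\le\sigma_V$, the assertion of $\mathbf H_p(X,H,\Mtrc_\sigma)$ holds for
all $x$ with $\zeta(x)\in V$. In particular $\mathbf H_p(X,H,\Mtrc_\sigma)$
holds for $0\ll-\sigma$ when $CH^p(X)$, or just the kernel of $L^{m+1}$ on it,
is finite dimensional.

\smallskip\noindent
{\rm iii)} Suppose, in addition to the hypotheses of {\rm ii)}, that
$\mathbf A_{p-1}(X_K,H_K)$ holds and that $\mathbf{FA}_k$ and $\mathbf{HA}_k$
hold for $k=p-1,p$. Then $\mathbf H_p(X,H,\Mtrc_\sigma)$ holds for
$0\ll-\sigma$, whatever the dimension of $CH^p(X)$.
\end{mthm}

\noindent{\it Remark 1}: Part i) is Takeda's first assertion. His second is
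stated without $V$, but \cite{Ta} handles Chow groups as finite dimensional
spaces. For instance, it infers from the nondegeneracy of a pairing that every
linear form is represented. With that convention, ii) is his second assertion
with the hypothesis $\mathbf A_{p-1}(X_K,H_K)$ removed. Finite dimensionality is
expected in general, and it is known in both of his applications, namely to
cellular schemes and to $p=1$.

Without that convention, the argument of \cite{Ta} fixes a primitive class first
and chooses $\sigma$ afterwards, so that it yields the case $\dim V=1$. We do not
prove that the hypotheses of ii) alone give a uniform bound when the kernel of
$L^{m+1}$ is infinite dimensional. Remark 2 shows the obstacle. By iii), this
does not affect the reduction of the full conjecture.

\begin{cor}
If the hypotheses of {\rm i)} and {\rm ii)} hold for all $p\le(n+1)/2$, then
$\Mtrc_\sigma$ satisfies Conjecture \ref{GS} for $0\ll-\sigma$. No finiteness
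assumption is needed.
\end{cor}

\begin{proof}
Apply i) and iii) to each of the finitely many $p$.
\end{proof}

\section{Proof of the main theorem}

Put $t=-2\sigma$ and $\ell_t=\hat c_1(H,\Mtrc_\sigma)=\ell+t\,a(1)$. Since
$a(1)^2=0$,
\begin{equation}\label{binom}
\ell_t^jx=\ell^jx+jt\,a(L^{j-1}\omega(x)).
\end{equation}
On $\CH^p(X)$ we consider the symmetric forms
$Q_t(x,y)=(-1)^p\DEg(\ell_t^mxy)$. We write $Q=Q_0$ and $Q_t(x)=Q_t(x,x)$. By
\eqref{binom},
\begin{equation}\label{Qt}
Q_t(x,y)=Q(x,y)+(-1)^p\,\frac{mt}2\int L^{m-1}\omega(x)\wedge\omega(y),
\end{equation}
where the last term is absent if $m=0$.

We recall the Hodge theory of the K\"ahler form $\omega(\ell)$; see
\cite[\S\S1.2, 3.1--3.3]{Hu}. Let $(\ ,\ )$ be the $L^2$ product, $\Lambda$ the
adjoint of $L$, $\Pi$ the harmonic projector, and $G$ the Green operator of
$\Delta=\partial\partial^*+\partial^*\partial$, so that $1=\Pi+G\Delta$. The
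operators $\Pi$ and $G$ commute with $L,\Lambda,\partial,\bar\partial$, and
$(G\alpha,\alpha)>0$ unless $G\alpha=0$. Since $F_\infty$ is an antiholomorphic
isometry, $L,\Lambda,\Pi,G$ act on $\bigoplus E^k$, and Poincar\'e duality and
the hard Lefschetz theorem hold for the spaces $H^{k,k}$.

On $E^k$ we have $[\Lambda,L]=n-2k$. For $2k\le n$ the map
$L^{n-2k}:E^k\to E^{n-k}$ is bijective, and $\alpha\in E^k$ is primitive
($\Lambda\alpha=0$) if and only if $L^{n-2k+1}\alpha=0$. For such $\alpha$,
Weil's formula reads
\begin{equation}\label{weil}
\int L^{n-2k}\alpha\wedge\beta=(-1)^k(n-2k)!\,(\alpha,\beta)
\qquad(\beta\in E^k).
\end{equation}
For $\gamma\in Z^k$, the identity $[\Lambda,\bar\partial]=-i\partial^*$ gives
$i\partial\bar\partial\Lambda\gamma=-\partial\partial^*\gamma=-\Delta\gamma$.
Therefore
\begin{equation}\label{green}
\gamma+2\pi\,dd^cG\Lambda\gamma=\Pi\gamma\qquad(\gamma\in Z^k).
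\end{equation}

\begin{lem}\label{inj}
Under Assumption 1 for $p-1$, multiplication by $\ell^{m+1}$ is injective on
$I^p$.
\end{lem}

\begin{proof}
The image of $\rho$ is orthogonal to the algebraic classes of complementary
degree, because $\int r\wedge\omega(x)=2\DEg(a(r)x)=0$ for $r\in\IIm\rho$. An
element of $I^p$ has the form $a(\alpha)$ with $\alpha\in A^{p-1}$. If
$\ell^{m+1}$ kills it, then $L^{m+1}\alpha$ is algebraic and lies in
$\IIm\rho$. It is thus orthogonal to both summands of $H^{p-1,p-1}$. By
Poincar\'e duality and hard Lefschetz, $\alpha=0$.
\end{proof}

\begin{proof}[Proof of {\rm i)}]
We may assume $m\ge1$. Filter $\CH^k(X)$ by the classes with exact curvature, the
flat classes, the vertical classes, and $I^k$. By \eqref{exact} the successive
quotients are
$$A^k,\qquad B^k,\qquad CH^k(X_K)^0,\qquad CH^k_\fin(X),\qquad I^k,$$
and $\ell_t$ acts on each of them as $L$.

The map $L^m:B^p\to B^{n+1-p}$ is bijective. Indeed, a form in its kernel is
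primitive, hence zero by \eqref{green}. A form $\delta\in B^{n+1-p}$ is divisible
by $L^{m+1}$, so the commutation rule gives $\Lambda\delta=L^m\alpha$ with
$\alpha\in E^{p-1}$. Then $\delta=L^m(-2\pi\,dd^cG\alpha)$ by \eqref{green}.

With $\mathbf{HA}_p$ and $\mathbf{FA}_p$, we see that
$\ell_t^m:\CH^p(X)\to\CH^{n+1-p}(X)$ is bijective on the three middle quotients.
The outer ones are finite dimensional, and the remaining hypotheses give
$$\dim I^p=\dim A^{p-1}=\dim A^{n+1-p},\qquad
\dim I^{n+1-p}=\dim A^{n-p}=\dim A^p.$$
By additivity of the index, the kernel and the cokernel of $\ell_t^m$ have the
same finite dimension. It remains to count the $t$ for which the kernel is
nonzero.

Let $\ell_t^mx=0$ with $x\ne0$. By Lemma \ref{inj}, $\ell_t^m$ is injective on the
last three quotients, so $\omega(x)\ne0$. This form is primitive, hence harmonic
by \eqref{green}, so we may view it in $A^p_\prim$. If also $\ell_s^mx'=0$, then
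\eqref{Qt} and \eqref{weil} give
$$0=Q_t(x,x')-Q_s(x,x')=(t-s)\,\frac{m!}2\,(\omega(x),\omega(x')).$$
Distinct exceptional values of $t$ thus give nonzero, mutually orthogonal vectors
of $A^p_\prim$. There are at most $\dim A^p_\prim$ of them.
\end{proof}

From now on the hypotheses of ii) are in force.

\begin{lem}\label{flat}
If $y\in\CH^p(X)$ is flat and $L^{m+1}\zeta(y)=0$, then $Q(y)\ge0$. If moreover
$\ell^{m+1}y=0$ and $y\ne0$, then $Q(y)>0$.
\end{lem}

\begin{proof}
Write $y=w+v$, where $w$ is a good lifting of $y_K$ (zero if $y_K=0$) and $v$ is
vertical. Then $Q(y)=Q(w)+Q(v)$. For vertical $u\in\CH^{p-1}(X)$,
$$\langle\zeta(u),L^{m+1}\zeta(v)\rangle
=\DEg(u\cdot\ell^{m+1}y)-\DEg(\ell^mw\cdot\ell u)=0,$$
since $\ell^{m+1}y\in I^{n+2-p}$ and $\ell u$ is vertical. Hence
$L^{m+1}\zeta(v)=0$ by nondegeneracy. Also $L^{m+1}y_K=0$. So $\mathbf{HH}_p$ and
$\mathbf{FH}_p$ give $Q(y)\ge0$, with equality only if $y\in I^p$. Lemma
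\ref{inj} now gives the second claim.
\end{proof}

\begin{proof}[Proof of {\rm ii)}]
Let $\ell_t^{m+1}x=0$ and $\gamma=\omega(x)$. As $L^{m+1}\gamma=0$, the Lefschetz
decomposition of $\gamma$ is $\gamma_0+L\gamma_1$ with $\gamma_0,\gamma_1$
primitive, and $\gamma_0=0$ if $m=0$. Thus
$$\Lambda\gamma=(m+1)\gamma_1,\qquad L^m\gamma=L^{m+1}\gamma_1.$$
Put $\xi_i=\Pi\gamma_i$ and
$$y=x+a(\beta),\qquad \beta=(m+1)(2\pi G+t\Pi)\gamma_1.$$
By \eqref{green}, $\omega(y)=\Pi\gamma=\xi_0+L\xi_1$. Since $L^m\gamma$ is
closed, the form
$$L^{m+1}\beta=(m+1)(2\pi G+t\Pi)L^m\gamma$$
differs from $(m+1)tL^m\gamma$ by an exact form. So
$\ell^{m+1}y=\ell_t^{m+1}x=0$ by \eqref{binom}. Hence $y$ belongs to the space
$$Y=\{y\in\CH^p(X)\ ;\ \ell^{m+1}y=0,\ \omega(y)\text{ is harmonic}\},$$
which does not depend on $t$. Using \eqref{weil} and \eqref{Qt}, we compute
\begin{align*}
Q(x)-Q(y)&=-Q(a(\beta),x+y)
=\frac{(-1)^{p-1}}2\int L^{m+1}(\gamma_1+\xi_1)\wedge\beta\\
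&=(m+1)(m+1)!\,\bigl(\pi(G\gamma_1,\gamma_1)+t\Vert\xi_1\Vert^2\bigr),\\
Q_t(x)-Q(x)&=\frac t2\bigl(m!\,\Vert\xi_0\Vert^2
-m(m+1)!\,\Vert\xi_1\Vert^2\bigr).
\end{align*}
Adding these, we obtain
\begin{equation}\label{key}
Q_t(x)=Q(y)+tD(y)+\pi(m+1)(m+1)!\,(G\gamma_1,\gamma_1),
\end{equation}
where
$$D(y)=\tfrac12\bigl(m!\,\Vert\xi_0\Vert^2+(m+2)!\,\Vert\xi_1\Vert^2\bigr).$$
The last term of \eqref{key} is nonnegative. It is positive if $y=0\ne x$, for
then $\xi_1=0$ and $x=-2\pi(m+1)\,a(G\gamma_1)$. As $\zeta(y)=\zeta(x)$, it
suffices to show that $Q+tD$ is positive definite on $Y\cap\zeta^{-1}(V)$ for
large $t$.

This space is finite dimensional by \eqref{exact}. On it, $D\ge0$, and $D$
vanishes only on flat classes, where $Q$ is positive definite by Lemma
\ref{flat}. The open sets $\{Q+tD>0\}$ therefore increase with $t$ and cover the
unit sphere. By compactness one of them contains it. (This is Finsler's lemma.)
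For the last assertion of ii), take for $V$ the kernel of $L^{m+1}$.
\end{proof}

\begin{proof}[Proof of {\rm iii)}]
By \eqref{key}, it suffices to make $Q+tD$ positive definite on all of $Y$. Write
$Y=U\oplus W$, where $W$ consists of the flat classes in $Y$. Then $U$ is finite
dimensional and $D$ is positive definite on it. By $\mathbf{FA}_k$ and
$\mathbf{HA}_k$, for $k=p-1,p$, every flat class of codimension $n+1-k$ is
congruent modulo $I^*$ to $\ell^{n+1-2k}$ times a flat class.

Let $y\in U$ and $\omega(y)=\xi_0+L\xi_1$. The class of
$L^{m+1}\xi_1=L^m\omega(y)$ is algebraic, hence so is that of $\xi_1$, by
$\mathbf A_{p-1}(X_K,H_K)$. Choose $u$ with $\omega(u)=\xi_1$. Then
$\ell^{m+2}u$ is flat, and after changing $u$ by a flat class it lies in $I^*$.
The class $\ell^m(y-\ell u)$ is flat too, so it is congruent modulo $I^*$ to
$\ell^my'$ with $y'$ flat. It follows that
$$L^{m+1}\zeta(y')=0,\qquad Q(y,w)=Q(y-\ell u,w)=Q(y',w)\quad(w\in W).$$
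Choose $y'$ in this way on a basis of $U$ and extend linearly. Lemma \ref{flat}
gives, for $y\in U$ and $w\in W$,
$$Q(y+w)=Q(y)-Q(y')+Q(y'+w)\ge Q(y)-Q(y').$$
The right side is a quadratic form on $U$, and $D(y+w)=D(y)$. So for large $t$,
$Q+tD$ is positive on $Y\setminus W$. On $W\setminus\{0\}$ it is positive by Lemma
\ref{flat}.
\end{proof}

\noindent{\it Remark 2}: The compactness step in ii) has no analogue in infinite
dimension. On the space with basis $e,w_1,w_2,\dots$, take
$$Q\Bigl(se+\sum c_jw_j\Bigr)=2s\sum jc_j+\sum c_j^2,\qquad D=s^2.$$
Then $Q$ is positive definite where $D$ vanishes, so each nonzero vector becomes
positive for large $t$. Yet $(Q+tD)(e-jw_j)=t-j^2$, so no single $t$ serves all
vectors.

\end{document}
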